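\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{A proof of the relation between level compressibility and eigenfunction
entropy for critical power-law and ultrametric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogomolny and Giraud conjectured that the level compressibility $\chi$ and the
information dimension $D_1$ of a critical random matrix ensemble satisfy
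$\chi+D_1=1$. We prove a sum rule which gives this relation for Gaussian
power-law band matrices and for the Gaussian ultrametric ensemble, real or
complex, at every coupling. For matrices of size $N$, the mean entropy of an
eigenvector and the integral of the compressibility over the logarithm of the
window width add up to $\log N$, with a bounded error. Thus $D_1$ exists and
equals $1-\chi$ whenever the number variance has an asymptotic slope $\chi$.
The proof is a recursion over scales and needs no small parameter. It applies
to matrices with independent entries and smooth diagonal disorder whenever the
level count is weakly sensitive to cutting the sample.
\end{abstract}

\section{Introduction and formulation of the results}

The nonlinear $\sigma$-model \cite{weg,sw,ps,efe} was devised to compute
disorder averages of products of retarded and advanced resolvents. For a real
symmetric Hamiltonian its derivation begins with a Hubbard--Stratonovich
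integral over an $O(m,n)$-invariant domain. Wei and Fyodorov \cite{wf} saw that
the volume element on this domain has to change sign. They paid special
attention to $O(2,2)$, the group that governs the two-point function of
resolvents. Their conjecture is now a theorem \cite{fwz,mhz}. The later steps of
the method rest on a large conductance, however, and this parameter is lost at
a generic Anderson transition. Our subject is the two-point function at such a
critical point.

Two Gaussian ensembles of $N\times N$ matrices serve as the standard models of
criticality \cite{em}. Both have independent centred entries and a diagonal of
fixed positive variance. The power-law band ensemble \cite{prbm} and the
ultrametric ensemble \cite{for} have, respectively,
\begin{equation}\label{models}
\E|H_{xy}|^2=\frac12\Big[1+\frac{(x-y)^2}{b^2}\Big]^{-1}
\qquad\text{and}\qquad
\E|H_{xy}|^2=\frac{4J^2}{\delta(x,y)^2}\qquad(x\ne y),
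\end{equation}
where $\delta(x,y)$ is the size of the smallest dyadic block containing $x$ and
$y$. One expects that a window with $L$ levels on average, $1\ll L\ll N$, has
number variance $\chi L$, and that a normalised eigenvector has entropy
\[
S(\psi)=-\sum_x|\psi(x)|^2\log|\psi(x)|^2\sim D_1\log N .
\]
Chalker, Kravtsov and Lerner \cite{ckl} were the first to propose a relation
between $\chi$ and a fractal dimension. Their formula involves the correlation
dimension and turned out to hold only for weak multifractality \cite{me}.
Bogomolny and Giraud \cite{bg} then conjectured that
\begin{equation}\label{BG}
\chi+D_1=1
\end{equation}
at every coupling. They checked this in leading-order perturbation theory and
numerically, for the ensembles \eqref{models} and for one unitary ensemble.
Further numerical support is given in \cite{jir}. Rigorous work on these models
includes the study of the non-critical ultrametric ensembles \cite{vsw} and
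bounds on the localisation length of power-law band matrices \cite{fyy}. To our
knowledge Eq.~\eqref{BG} has not been proved for either ensemble in
\eqref{models}.

We consider a real symmetric or complex Hermitian matrix $H$ indexed by
$\Lambda=\{1,\dots,N\}$, $N\ge3$, under two assumptions.
\begin{itemize}
\item[(A)] The entries $H_{xy}$, $x\le y$, are independent. The diagonal entries
$v_x=H_{xx}$ have a common density $\rho\in C^1(\mathbb R)$, with $\rho'$
bounded and $I=\int\rho'^2/\rho<\infty$.
\item[(B)] For $x\neq y$ one has $\E H_{xy}=0$ and
$\E|H_{xy}|^4\le b_0^4\,d(x,y)^{-4\alpha}$. Here $\frac{15}{16}<\alpha\le1$ and
$d(x,y)=\min(|x-y|,N-|x-y|)$.
\end{itemize}
Both ensembles \eqref{models} satisfy these with $\alpha=1$, and so does the
periodic version of the first.

Let $\lambda_k,\psi_k$ be the eigenvalues and orthonormal eigenvectors of $H$,
and let $\cN(E)$ be the number of eigenvalues below $E$. Fix an energy window,
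described by a function $\varphi\ge0$ in $C_c^2(\mathbb R)$, and put
\begin{gather*}
\bar n=\E\sum_k\varphi(\lambda_k),\qquad
V(w)=\int\varphi(E)\Var\big[\cN(E+\tfrac w2)-\cN(E-\tfrac w2)\big]\,dE,\\
\cS_N=\frac1{\bar n}\,\E\sum_k\varphi(\lambda_k)S(\psi_k),\qquad
\chi_N(w)=\frac{V(w)}{w\,\bar n}.
\end{gather*}
Thus $\cS_N$ is the mean entropy of an eigenvector, and $\chi_N(w)$ is the
number variance per level in an interval of width $w$. We assume $\bar n>0$.
For $z=E+i\eta$ write $G=(H-z)^{-1}$ and $J_x=\im G_{xx}$. All constants below
are independent of $N$ and $\eta$; they may depend on $\varphi$ and on the
parameters in the assumptions.

\begin{theorem}\label{main}
Under {\rm(A)} and {\rm(B)},
\begin{equation}\label{sumrule}
\cS_N+\int_{1/N}^1\chi_N(w)\,\frac{dw}{w}=\log N+O(N/\bar n).
\end{equation}
Moreover, for $0<\eta\le1$,
\begin{equation}\label{twopoint}
\int_\eta^1\!d\eta'\!\int\varphi(E)\,
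\E\big|\tr G-\E\tr G\big|^2(E+i\eta')\,dE
=\sum_x\int\varphi\;\E[J_x\log J_x]\,dE+O(N).
\end{equation}
\end{theorem}

Eq.~\eqref{sumrule} is the main result. When $\rho$ is positive everywhere, as
in the Gaussian case, $\bar n\ge cN$ for every nonzero $\varphi$, so the error
is bounded. Eq.~\eqref{twopoint} concerns the retarded--advanced correlation
function for which the $O(2,2)$ integral was introduced. It expresses that
function through the entropy of the local density of states.

\begin{corollary}\label{cor}
Consider a sequence of ensembles satisfying {\rm(A)} and {\rm(B)} with fixed
parameters, and suppose $\bar n\ge cN$.
\begin{itemize}
\item[(i)] The limit $D_1=\lim\cS_N/\log N$ exists if and only if
$(\log N)^{-1}\int_{1/N}^1\chi_N(w)\,dw/w$ converges. The two limits add up to
one.
\item[(ii)] If $\chi_N(w)\to\chi$ as $w\to0$ and $Nw\to\infty$, then $D_1$
exists and Eq.~\eqref{BG} holds.
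\item[(iii)] Let $\alpha=1$, and let the law of $H_{xy}$ depend only on $y-x$
and not on $N$, as in the power-law ensemble \eqref{models}. Then
$\chi_\infty(w)=\lim_N\chi_N(w)$ exists for every $w>0$. If
$\chi_\infty(w)\to\chi$ as $w\to0$, then $D_1$ exists and Eq.~\eqref{BG} holds.
\end{itemize}
\end{corollary}

Assumption (B) enters the proof of Theorem~\ref{main} through a single quantity.
For an interval $B\subset\Lambda$ let $H_B$ be the principal submatrix on $B$
and $\Pi_B$ the coordinate projection. Let $n_-(M)$ count the negative
eigenvalues of $M$, and define
\[
\xi_B(E_1,E_2)=n_-(H-E_1\Pi_B-E_2\Pi_{B^c})-n_-(H_B-E_1)-n_-(H_{B^c}-E_2).
\]
This is the change of the level count when $B$ is cut out of the sample. It
measures sensitivity to boundary conditions in the spirit of Edwards and
Thouless \cite{et}. We write $\|\cdot\|$ for the $L^2$ norm of a random
variable.

\begin{theorem}\label{criterion}
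Theorem~\ref{main} remains true if {\rm(B)} is replaced by the following
condition. For some $C_0$ and some $0<\kappa<\frac18$,
\begin{equation}\label{T}
\|\xi_B(E_1,E_2)\|\le C_0|B|^\kappa
\quad\text{for all intervals $B$ and all }E_1,E_2\in\mathbb R .
\end{equation}
\end{theorem}

The proof compares averaging over a whole block of sites with averaging over its
two halves. For a single site the average can be computed, and it gives the
entropy. For a block of $r$ sites, shifting the whole potential by $r^{-1/2}$
barely changes its law. This observation is familiar from the bound of Chayes,
Chayes, Fisher and Spencer \cite{ccfs}. The shift is much larger than the level
spacing $1/r$ of the block, and we use this to show that doubling the block
costs only $O(r^{1-c})$, for some $c>0$. These costs can be summed over all
scales. Treating the hopping one dyadic scale at a time goes back to Levitov
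\cite{lev}, but here no step is perturbative in the coupling.

We do not prove that $\chi$ and $D_1$ exist separately; Theorem~\ref{main} does
not assume it. The limit $N\to\infty$ at a fixed number $L$ of levels, followed
by $L\to\infty$, is covered only under the uniformity stated in
Corollary~\ref{cor}(ii). We make no claim about the short-range Anderson model
in two or more dimensions.

Section~2 proves Theorem~\ref{criterion}. Section~3 verifies Eq.~\eqref{T} under
(B), which gives Theorem~\ref{main}, and derives Corollary~\ref{cor}. Three
auxiliary calculations are in the appendices.

\section{Verification of the sum rule under the boundary condition}

In this section we assume (A) and Eq.~\eqref{T}. Let
$P_\eta(s)=\eta/\pi(s^2+\eta^2)$ be the Poisson kernel. The smoothed counting
function
\[
\nu(z)=(P_\eta*\cN)(E)=-\frac1\pi\im\tr\log(H-z)
\]
is harmonic in $z$, takes values in $[0,N]$, and satisfies
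\begin{equation}\label{deriv}
\pi\,\frac{\partial\nu}{\partial\eta}=\re\tr G,\qquad
\pi\,\frac{\partial\nu}{\partial v_x}=-J_x .
\end{equation}
We write $\nu_B$ and $G_B$ for the same objects built from $H_B$, and
$\tr_BG=\sum_{x\in B}G_{xx}$. The quantity to be computed is
\begin{equation}\label{Theta}
\Theta(\eta)=-\pi\int\varphi\,\Cov(\re\tr G,\nu)\,dE
=-\frac{\pi^2}2\,\frac{\partial}{\partial\eta}\int\varphi\,\Var\nu\,dE ,
\end{equation}
and we shall show that
\begin{equation}\label{key}
\Theta(\eta)=\sum_x\int\varphi\;\E[J_x\log J_x]\,dE+O(N),\qquad 0<\eta\le1 .
\end{equation}

Group the entries into the independent variables $\omega_x=(H_{xy})_{y\le x}$.
Let $\E_B$ be the average over $(\omega_x)_{x\in B}$, and put
$\Delta_B=1-\E_B$. These operators are commuting orthogonal projections in
$L^2$. The matrix $H_B$ depends only on $(\omega_x)_{x\in B}$, and $H_{B^c}$
does not depend on these variables. The Efron--Stein inequality \cite{es} states
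that
\begin{equation}\label{ES}
\|\Delta_Bf\|^2\le\sum_j\|\Delta_{C_j}f\|^2
\quad\text{whenever the sets $C_j$ partition $B$.}
\end{equation}
We interpolate between one site and the whole sample by means of
\[
\cA(B)=\int\varphi\;\E\big[\re\tr_BG\cdot\Delta_B\nu\big]\,dE,
\qquad\text{so that}\qquad \Theta=-\pi\cA(\Lambda).
\]

\subsection{Particular example: a single site}

Schur's formula gives
\[
G_{xx}=\frac1{v_x-\Gamma_x},\qquad
\Gamma_x=z+\langle h,(H_{\Lambda\setminus x}-z)^{-1}h\rangle,\qquad
h=(H_{yx})_{y\ne x}.
\]
The point $\Gamma_x$ does not depend on $v_x$, and $\gamma=\im\Gamma_x>0$. Since
$\det(H-z)=\det(H_{\Lambda\setminus x}-z)/G_{xx}$, we also have
\begin{equation}\label{arg}
\nu-\nu_{\Lambda\setminus x}=\frac1\pi\arg G_{xx}\in(0,1).
\end{equation}
The branch is fixed by letting $z\to i\infty$. By Eqs.~\eqref{ES} and
\eqref{arg},
\begin{equation}\label{ES2}
\|\Delta_B\nu\|\le|B|^{1/2}.
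\end{equation}
In particular $\Var\nu\le N$, and letting $\eta\to0$ gives $\Var\cN(E)\le N$.

The two integrals
\begin{equation}\label{bounded}
\int\frac{\rho(v)}{v-\Gamma}\,dv,\qquad
\int\rho(v)\,\frac{\log(v-\Gamma)}{v-\Gamma}\,dv
\end{equation}
are bounded uniformly in $\im\Gamma>0$. If $\im\Gamma\ge1$, both kernels are
bounded. Otherwise insert a smooth cutoff which equals one for
$|v-\re\Gamma|\le1$ and vanishes for $|v-\re\Gamma|\ge2$. The complementary part
again has a bounded kernel. In the remaining part integrate by parts. The
functions $\rho,\rho'$ are bounded, and the primitives $\log(v-\Gamma)$ and
$\frac12\log^2(v-\Gamma)$ have uniformly bounded integrals over this interval.

By Eq.~\eqref{arg}, $\pi\Delta_x\nu=\arg G_{xx}-\E_x\arg G_{xx}$. The second
term is bounded and independent of $v_x$. By Eq.~\eqref{bounded}, its product
with $\re G_{xx}$ therefore has bounded expectation. For the first term we use
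$J_x=\gamma|G_{xx}|^2$ to write
\[
-\re G_{xx}\,\arg G_{xx}
=J_x\log J_x-J_x\log(\gamma|G_{xx}|)-\im(G_{xx}\log G_{xx}).
\]
The last term has bounded average over $v_x$ by Eq.~\eqref{bounded}. So does the
middle one, because
\[
\int J_x\,\big|\log(\gamma|G_{xx}|)\big|\,dv_x
=\frac12\int\frac{\log(1+s^2)}{1+s^2}\,ds<\infty .
\]
We conclude that
\begin{equation}\label{site}
-\pi\cA(\{x\})=\int\varphi\;\E[J_x\log J_x]\,dE+O(1).
\end{equation}

\subsection{General calculation: doubling a block}

We first extend Eq.~\eqref{T} to complex energies.

\begin{lemma}\label{complex}
For an interval $B$ put $\xi_B(z)=\nu(z)-\nu_B(z)-\nu_{B^c}(z)$. Then
\[
\|\xi_B(z)\|\le C_0|B|^\kappa,\qquad
\|\tr_BG-\tr G_B\|\le\frac{\pi C_0|B|^\kappa}{\eta}.
\]
\end{lemma}

\begin{proof}
For $z_1,z_2$ in the upper half-plane, the spectrum of
$H-z_1\Pi_B-z_2\Pi_{B^c}$ lies in the lower half-plane. Hence
\[
F(z_1,z_2)=\tr\log(H-z_1\Pi_B-z_2\Pi_{B^c})-\tr\log(H_B-z_1)-\tr\log(H_{B^c}-z_2)
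\]
is holomorphic and has bounded imaginary part. The boundary value of
$-\pi^{-1}\im F$ is $\xi_B(E_1,E_2)$ wherever the three matrices are
invertible, which is almost everywhere in $\mathbb R^2$. A bounded function that
is harmonic in each variable is the Poisson integral of these boundary values
\cite[Ch.~2]{rudin}. With $z_j=s_j+i\eta_j$ this reads
\[
-\frac1\pi\im F=\iint P_{\eta_1}(s_1-E_1)P_{\eta_2}(s_2-E_2)\,
\xi_B(E_1,E_2)\,dE_1dE_2 .
\]
Minkowski's inequality at $z_1=z_2=z$ gives the first bound. At the same point,
\[
\tr_BG-\tr G_B=-\partial_{z_1}F=-2i\,\partial_{z_1}\im F .
\]
The $z_1$-derivative of the Poisson kernel has modulus $1/(2\pi|E_1-z_1|^2)$,
whose integral is $1/(2\eta)$. This gives the second bound.
\end{proof}

\begin{proposition}\label{step}
Let an interval $B$ of length $r\ge2$ be the disjoint union of two intervals
$B_1,B_2$. Then
\[
|\cA(B)-\cA(B_1)-\cA(B_2)|\le Cr^{5/6+4\kappa/3}.
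\]
\end{proposition}

\begin{proof}
Write $\E_j,\Delta_j$ for $\E_{B_j},\Delta_{B_j}$. Since
$\Delta_B-\Delta_1=\Delta_2\E_1$ is an orthogonal projection, the difference in
question equals
\begin{equation}\label{R}
R=\int\varphi\;\E[\re y\cdot u]\,dE,\qquad
y=\Delta_2\E_1\tr_{B_1}G,\quad u=\Delta_2\E_1\nu,
\end{equation}
plus the same expression with $1$ and $2$ exchanged. It suffices to bound $R$.
In every half-plane $\im z\ge\eta>0$ the function $y$ is bounded and
holomorphic, and $u$ is bounded and harmonic. We need three estimates.

\medskip\noindent
\emph{Bounds at a given energy.} The operator $\Delta_2\E_1$ annihilates
$\tr G_{B_1}$. Eq.~\eqref{ES2} and Lemma~\ref{complex} therefore give
\begin{equation}\label{e1}
\|u(z)\|\le r^{1/2},\qquad \|y(z)\|\le Cr^\kappa/\eta .
\end{equation}

\medskip\noindent
\emph{A bound on $y$ which is uniform in $\eta$.} Let
$\sigma=\sum_{x\in B_1}\rho'(v_x)/\rho(v_x)$. Then $\E_1\sigma=0$ and
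$\E_1\sigma^2=I|B_1|$. Eq.~\eqref{deriv} and an integration by parts in each
$v_x$ give
\[
\im y=\pi\Delta_2\E_1[\sigma\nu].
\]
Insert $\nu=\nu_{B_1}+\nu_{B_1^c}+\xi_{B_1}$. The first term drops out because
$\E_1[\sigma\nu_{B_1}]$ is a constant. The second drops out because
$\E_1\sigma=0$. The Cauchy--Schwarz inequality for $\E_1$ and
Lemma~\ref{complex} then give $\|\im y(z)\|\le Cr^{1/2+\kappa}$.

To pass to the real part, let $d\mu=P_1(E)\,dE$. A bounded holomorphic function
$f$ on the upper half-plane satisfies $\int(f-f(i))^2d\mu=0$. Consequently
$\int(\re f-\re f(i))^2d\mu\le\int(\im f)^2d\mu$. Apply this to
$f(\zeta)=y(\zeta+i\eta)$ and bound $f(i)$ by Eq.~\eqref{e1}. The result is
\begin{equation}\label{e2}
\Big(\int\|\re y(E+i\eta)\|^2\,d\mu(E)\Big)^{1/2}\le Cr^{1/2+\kappa}.
\end{equation}

\medskip\noindent
\emph{The fine structure of $u$.} Let $\ell=\lceil r^{1/3}\rceil$. Suppose
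$\eta\le1/\ell$, and put $z'=z+i/\ell$. Partition $B_2$ into at most $Cr/\ell$
intervals $C_j$ of length at most $\ell$. Since $\nu_{C_j^c}$ does not depend on
the variables in $C_j$,
\[
\Delta_{C_j}[\nu(z)-\nu(z')]
=\Delta_{C_j}\big[\nu_{C_j}(z)-\nu_{C_j}(z')+\xi_{C_j}(z)-\xi_{C_j}(z')\big].
\]
The last two terms have norm at most $C_0\ell^\kappa$ each. An eigenvalue
$\lambda$ of $H_{C_j}$ contributes at most
$\min\big(1,2/(\ell|\lambda-E|)\big)$ to $|\nu_{C_j}(z)-\nu_{C_j}(z')|$. Apply
Lemma~\ref{count} of Appendix~A to the matrix $\frac\ell2(H_{C_j}-E)$, with all
weights equal to $1/\ell$. It shows that the sum of these contributions has norm
at most $C\log(\ell+1)\le C\ell^\kappa$. Eq.~\eqref{ES} now yields
\begin{equation}\label{e3}
\|u(z)-u(z')\|\le C(r/\ell)^{1/2}\ell^\kappa .
\end{equation}

\medskip\noindent
\emph{Conclusion.} If $\eta>1/\ell$, Eq.~\eqref{e1} gives
$|R|\le C\ell r^{1/2+\kappa}$. If $\eta\le1/\ell$, regard $y$ and $u$ as
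functions of $E$ at height $\eta$. Let $y',u'$ be their values at height
$\eta+1/\ell$. With $P=P_{1/\ell}$ we have $y'=P*y$ and $u'=P*u$. As $P$ is
even,
\begin{equation}\label{split}
R=\int\varphi\,\E[\re y'\cdot u]\,dE
+\int\E\big[\re y\cdot\big(\varphi\,(u-u')+c\big)\big]\,dE,
\end{equation}
where
\[
c(E)=\int\big(\varphi(E)-\varphi(E')\big)P(E-E')\,u(E'+i\eta)\,dE' .
\]
The first integral in Eq.~\eqref{split} is $O(\ell r^{1/2+\kappa})$ by
Eq.~\eqref{e1}. Since $\varphi$ is Lipschitz and has compact support,
\[
\|c(E)\|\le C\,\frac{r^{1/2}\log(\ell+1)}{\ell\,(1+E^2)} .
\]
Together with Eq.~\eqref{e3}, this gives
\[
\|\varphi\,(u-u')+c\|\le \frac{Cr^{1/2}\ell^{\kappa-1/2}}{1+E^2}.
\]
By Eq.~\eqref{e2}, the second integral in Eq.~\eqref{split} is then
$O(r^{1+\kappa}\ell^{\kappa-1/2})$. With $\ell=\lceil r^{1/3}\rceil$, both
contributions are $O(r^{5/6+4\kappa/3})$.
\end{proof}

Now halve $\Lambda$ repeatedly, as evenly as possible, until single sites are
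reached. The exponent $\varepsilon=\frac16-\frac43\kappa$ is positive, and
Proposition~\ref{step} gives
\[
\Big|\cA(\Lambda)-\sum_x\cA(\{x\})\Big|
\le C\sum_B|B|^{1-\varepsilon}
=C\sum_x\sum_{B\ni x}|B|^{-\varepsilon}\le C'N .
\]
Here $B$ runs over the intervals that were split. Those containing a given $x$
shrink by a factor of at least $3/2$ at each step. Combining this with
Eq.~\eqref{site} proves Eq.~\eqref{key}.

\subsection{Completion of the proof of Theorem~\ref{criterion}}

It remains to identify the two sides of Eq.~\eqref{key}. For the left side,
Appendix~B shows that
\begin{align}
\Theta(\eta)&=\pi\int_0^\infty V(w)\,\frac{w^2-4\eta^2}{(w^2+4\eta^2)^2}\,dw+O(N),
\qquad 0<\eta\le1,\label{ThetaV}\\
\Theta(1/N)&=\pi\int_{1/N}^1V(w)\,\frac{dw}{w^2}+O(N).\label{ThetaVN}
\end{align}
For the right side, Appendix~C shows that
\begin{equation}\label{entropy}
\sum_x\int\varphi\;\E[J_x\log J_x]\,dE\ \ge\
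\pi\bar n\Big(\log\frac1\eta-\cS_N\Big)-CN,
\qquad \frac1N\le\eta\le\frac1{\log N},
\end{equation}
with equality up to $O(N)$ at $\eta=1/N$. Inserting these at $\eta=1/N$ into
Eq.~\eqref{key} gives Eq.~\eqref{sumrule}.

For Eq.~\eqref{twopoint}, put $U=\pi^2\Var\nu$, so that $U\le\pi^2N$. The
function $\pi(\nu-\E\nu)$ is harmonic, and its gradient has length
$|\tr G-\E\tr G|$. Hence
\[
(\partial_E^2+\partial_\eta^2)U=2\,\E|\tr G-\E\tr G|^2 .
\]
Multiply by $\varphi$, move $\partial_E^2$ onto $\varphi$, and integrate from
height $\eta$ to height $1$. By Eq.~\eqref{Theta}, the left side of
Eq.~\eqref{twopoint} equals $\Theta(\eta)-\Theta(1)+O(N)$. At height $1$ we have
$0<J_x\le1$, so $\Theta(1)=O(N)$ by Eq.~\eqref{key}. Applying Eq.~\eqref{key} to
$\Theta(\eta)$ completes the proof.\qed

\section{Results for the power-law and ultrametric ensembles}

\subsection{Sensitivity of the level count to a cut}

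The rank of the coupling between $B$ and $B^c$ can be as large as $|B|$, so
interlacing alone does not give Eq.~\eqref{T}. We use instead a
Birman--Schwinger argument, after a rescaling adapted to the cut.

\begin{proposition}\label{cut}
Assume {\rm(A)} and {\rm(B)}. For every interval $B$ of length $r$ and all real
$E_1,E_2$,
\[
\|\xi_B(E_1,E_2)\|\le Cr^{2-2\alpha}\log^4(r+1).
\]
\end{proposition}

Since $2-2\alpha<\frac18$, this proposition and Theorem~\ref{criterion} prove
Theorem~\ref{main}.

\begin{proof}
We may assume $B\ne\Lambda$. Let $d_x\ge1$ be the distance from $x$ to $B^c$ if
$x\in B$, and from $x$ to $B$ otherwise. Each value of $d_x$ is taken at most
four times, and $d_x\le r$ on $B$. Define the weights
\[
w_x=d_x^{-\alpha}\quad(d_x\le r),\qquad
w_x=r^\alpha d_x^{-2\alpha}\quad(d_x>r).
\]
For $x\in B$ and $y\notin B$ we have $d(x,y)\ge\max(d_x,d_y)$. It follows that
\begin{equation}\label{weights}
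d(x,y)^{-2\alpha}\le w_xw_y .
\end{equation}
Summing over the values of $d_x$ also gives
\[
\Omega:=1+\sum_xw_x\log\frac e{w_x}\le Cr^{1-\alpha}\log^2(r+1).
\]

Let $W=\operatorname{diag}(w_x)$ and write
\[
W^{-1/2}(H-E_1\Pi_B-E_2\Pi_{B^c})W^{-1/2}
=\begin{pmatrix}M_1&Y\\Y^*&M_2\end{pmatrix}.
\]
By Sylvester's law of inertia, this rescaling changes none of the three counts
in $\xi_B$. The matrices $M_1$, $M_2$, $Y$ are independent. The diagonal entry
at $x$ has density at most $w_x\sup\rho$. Lemma~\ref{count} therefore gives
\[
\|\tau_j\|\le C\Omega,\qquad
\tau_j=\sum_{\mu\in\operatorname{spec}M_j}\frac1{\max(|\mu|,1)} .
\]
The entries of $Y$ are independent and centred. By Eq.~\eqref{weights}, their
fourth moments are at most $b_0^4$.

Let $\hat M_j$ be obtained from $M_j$ by replacing every eigenvalue in $(-1,1)$
by $1$. This is a change of rank at most $\tau_j$. After it the block matrix is
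congruent to
\[
\begin{pmatrix}\operatorname{sgn}\hat M_1&K\\K^*&\operatorname{sgn}\hat M_2\end{pmatrix},
\qquad K=|\hat M_1|^{-1/2}\,Y\,|\hat M_2|^{-1/2}.
\]
Removing from $K$ all singular values that are at least $1$ changes this matrix
by rank at most $2\tr K^*K$. What remains of $K$ has operator norm less than
$1$. It can be switched off continuously without an eigenvalue crossing zero,
because the diagonal blocks are unitary. Thus
\begin{equation}\label{inertia}
|\xi_B(E_1,E_2)|\le2(\tau_1+\tau_2)+2\tr K^*K .
\end{equation}

Finally, expand in the eigenvectors $f_j$ of $M_1$ and $g_k$ of $M_2$, with
eigenvalues $\mu_j$ and $\mu'_k$:
\[
\tr K^*K=\sum_{j,k}
\frac{|\langle f_j,Yg_k\rangle|^2}{\max(|\mu_j|,1)\max(|\mu'_k|,1)} .
\]
Given $M_1$ and $M_2$, each $\langle f_j,Yg_k\rangle$ is a linear combination of
the entries of $Y$ whose coefficients have unit $\ell^2$ norm. Its fourth
absolute moment is therefore at most $3b_0^4$. Minkowski's inequality gives
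\[
\E\big[(\tr K^*K)^2\mid M_1,M_2\big]\le3b_0^4\,\tau_1^2\tau_2^2 .
\]
As $\tau_1$ and $\tau_2$ are independent, Eq.~\eqref{inertia} yields
$\|\xi_B\|\le C\Omega^2$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

We first check the claim that $\bar n\ge cN$ when $\rho$ is positive everywhere.
Averaging $J_x$ over $v_x$ and letting $\eta\to0$ gives
\[
\bar n=\sum_x\int\varphi(E)\,\E\rho(\Gamma_x(E))\,dE .
\]
The function $\Gamma_x(E)-E$ is the Stieltjes transform of a finite sum of point
masses with total mass $m_x=\sum_{y\ne x}|H_{xy}|^2$. By Boole's identity
\cite{aw}, its modulus exceeds $t$ on a set of energies of measure $2m_x/t$.
Under (B) we have $\E m_x\le C$. Taking $t$ large bounds every summand below by
a positive constant.

Part (i) is immediate from Eq.~\eqref{sumrule}. For part (ii), the bounds
$V(w)\le CN$ and Eq.~\eqref{minami} give
\[
\chi_N(w)\le C\min(1+Nw,\,1/w).
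\]
For each fixed $t$, the ranges $1/N\le w\le t/N$ and $1/t\le w\le1$ thus make a
bounded contribution to the integral in Eq.~\eqref{sumrule}. On the remaining
range $\chi_N$ is uniformly close to $\chi$ when $t$ is large. This proves (ii).

For part (iii), write $V_N$ and $\bar n_N$ to show the dependence on the size.
Split $\Lambda$ into $k=\lfloor N/n\rfloor$ intervals of length $n$ and one
shorter interval. Let $D=\cN-\sum_B\cN_B$, where $\cN_B$ is the counting function
of $H_B$. For each of these intervals, $\Delta_BD(E)=\Delta_B\xi_B(E,E)$.
Eq.~\eqref{ES} and Proposition~\ref{cut} give
\[
\Var D(E)\le C(k+1)\log^8(n+1).
\]
The matrices $H_B$ are independent, and $\sqrt V$ is a seminorm of the counting
function. Hence
\[
\limsup_{N\to\infty}\Big|\sqrt{V_N(w)/N}-\sqrt{V_n(w)/n}\Big|
\le \frac{C\log^4(n+1)}{\sqrt n}.
\]
It follows that $V_N(w)/N$ has a limit $V_\infty(w)\le C$, and that, uniformly
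in $w$,
\begin{equation}\label{size}
\Big|\sqrt{V_N(w)/N}-\sqrt{V_\infty(w)}\Big|\le \frac{C\log^4N}{\sqrt N}.
\end{equation}
Cutting off the intervals one at a time, and using $\bar n=-\int\varphi'\,\E\cN$,
gives in the same way
\[
|\bar n_N-k\bar n_n|\le Ck\log^4(n+1)+Cn .
\]
So $\bar n_N/N$ converges to a positive limit, and $\chi_\infty(w)$ exists.

Suppose now that $\chi_\infty(w)\to\chi$ as $w\to0$, and put
$w_N=N^{-1}\log^9N$. Then $\chi_\infty$ is bounded on $(0,1]$. By
Eq.~\eqref{size}, $\chi_N-\chi_\infty\to0$ uniformly on $[w_N,1]$. Therefore
\[
\int_{w_N}^1\chi_N(w)\,\frac{dw}w=(\chi+o(1))\log N .
\]
To bound the contribution of narrower windows, take $\eta=w_N/2$. The kernel in
Eq.~\eqref{ThetaV} is at most $w^{-2}$, and it is negative for $w<w_N$. Hence
\[
\Theta(\eta)\le\pi\int_{w_N}^1V(w)\,\frac{dw}{w^2}+CN .
\]
On the other hand, Eqs.~\eqref{key} and \eqref{entropy} give
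\[
\Theta(\eta)\ge\Theta(1/N)-\pi\bar n\log(N\eta)-CN .
\]
Comparing these two bounds with Eq.~\eqref{ThetaVN}, we find
\[
0\le\int_{1/N}^{w_N}\chi_N(w)\,\frac{dw}w\le\log(Nw_N)+C=O(\log\log N).
\]
Part (iii) now follows from part (i).\qed

\appendix

\section{Moments of level counts}

The following lemma is a weighted form of the estimates of Wegner \cite{weg81}
and Minami \cite{min}. The argument for the second moment follows Combes,
Germinet and Klein \cite{cgk}.

\begin{lemma}\label{count}
Let $M$ be a random Hermitian matrix with eigenvalues $\mu_k$. Suppose that its
diagonal entries are independent of each other and of the off-diagonal part, and
that $M_{xx}$ has density at most $a\,w_x$, where $0<w_x\le1$. Put
\[
X(s)=\sum_k\frac{s^2}{\mu_k^2+s^2},\qquad m(s)=\sum_x\min(1,\pi as\,w_x).
\]
Then $\E X\le m$ and $\E X^2\le m(m+2)$. Moreover,
\[
\Big\|\sum_k\frac1{\max(|\mu_k|,1)}\Big\|
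\le C_a\Big(1+\sum_xw_x\log\frac e{w_x}\Big).
\]
\end{lemma}

\begin{proof}
With $Q=(M-is)^{-1}$ we have $X=\sum_xs\im Q_{xx}$. Each summand is at most $1$.
By Schur's formula, its average over $M_{xx}$ is at most $\pi as\,w_x$. This
proves $\E X\le m$.

Let $X^{(x)}$ correspond to $M$ with row and column $x$ deleted. Then
$X-X^{(x)}=s\im[(Q^2)_{xx}/Q_{xx}]$. This has modulus at most $1$, because
$s|(Q^2)_{xx}|\le\im Q_{xx}$. Since $X^{(x)}$ does not depend on $M_{xx}$,
\[
\E X^2\le\sum_x\E\big[s\im Q_{xx}\,(X^{(x)}+1)\big]\le m\,(\E X+2).
\]
In particular $\|X(s)\|\le m(s)+1$. Finally,
\[
\sum_k\frac1{\max(|\mu_k|,1)}\le C\int_1^\infty X(s)\,\frac{ds}{s^2},
\]
and Minkowski's inequality gives the last claim.
\end{proof}

Taking $M=H-E$ and $w_x=1$, we obtain
\begin{equation}\label{minami}
V(w)\le C(Nw+N^2w^2).
\end{equation}
The bound $\E J_x\le\pi\sup\rho$ shows in addition that the mean density of
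eigenvalues of $H$ is at most $N\sup\rho$.

\section{Proof of Eqs.~\eqref{ThetaV} and \eqref{ThetaVN}}

Put $\mathsf v(a)=\Var\cN(a)\le N$ and $\mathsf d(a,b)=\Var[\cN(a)-\cN(b)]\le4N$.
Then
\[
\Var\nu(E+i\eta)=(P_\eta*\mathsf v)(E)
-\frac12\iint P_\eta(E-a)P_\eta(E-b)\,\mathsf d(a,b)\,da\,db .
\]
Insert this into Eq.~\eqref{Theta} and substitute $a=c-w/2$, $b=c+w/2$, $E=c+s$.
This gives
\begin{align*}
\Theta={}&-\frac{\pi^2}2\int\mathsf v\cdot(\partial_\eta P_\eta*\varphi)\,da\\
&+\frac{\pi^2}4\iiint\mathsf d(c-\tfrac w2,c+\tfrac w2)\,\varphi(c+s)\,
\partial_\eta\big[P_\eta(s+\tfrac w2)P_\eta(s-\tfrac w2)\big]\,ds\,dw\,dc .
\end{align*}
We use three elementary bounds:
\begin{gather}
|\partial_\eta P_\eta|\le P_\eta/\eta,\qquad
\int\min(s^2,1)P_\eta(s)\,ds\le C\eta,\label{elem}\\
\int|\varphi(c+s)+\varphi(c-s)-2\varphi(c)|\,dc\le C\min(s^2,1).\label{elem2}
\end{gather}
The function $\partial_\eta P_\eta$ is even and has integral zero. So
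$\partial_\eta P_\eta*\varphi$ is bounded in $L^1$, and the first term of
$\Theta$ is $O(N)$.

The kernel in the second term is even in $s$, and
$\int P_\eta(s+\frac w2)P_\eta(s-\frac w2)\,dw=P_\eta(s)$. Replacing
$\varphi(c+s)$ by $\varphi(c)$ therefore costs at most
\[
CN\eta^{-1}\int\min(s^2,1)P_\eta(s)\,ds=O(N).
\]
After this replacement the $s$-integral equals
\[
\partial_\eta P_{2\eta}(w)=\frac2\pi\,\frac{w^2-4\eta^2}{(w^2+4\eta^2)^2},
\]
and the $c$-integral equals $V(|w|)$. This proves Eq.~\eqref{ThetaV}.

The kernel in Eq.~\eqref{ThetaV} differs from $w^{-2}\mathbf 1_{w\ge\eta}$ by at
most $C\min(\eta^{-2},\eta^2w^{-4})$. At $\eta=1/N$, Eq.~\eqref{minami} shows
that this difference contributes $O(N)$. The range $w\ge1$ contributes $O(N)$
because $V\le CN$. This proves Eq.~\eqref{ThetaVN}.

\section{Proof of Eq.~\eqref{entropy}}

Let $q_k=\pi P_\eta(E-\lambda_k)$ and $q=\sum_kq_k$, so that
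$J_x=\sum_kq_k|\psi_k(x)|^2$. The function $t\log t$ is superadditive and the
entropy is concave. These two facts give, respectively, the left and the right
inequality in
\begin{equation}\label{mix}
\sum_kq_k\log q_k\ \le\ \sum_xJ_x\log J_x+\sum_kq_kS(\psi_k)\ \le\ q\log q .
\end{equation}
We have
\[
\log q_k=\log\frac1\eta-\log\Big(1+\frac{(E-\lambda_k)^2}{\eta^2}\Big).
\]
Since the mean density of eigenvalues is at most $CN$, the second term
contributes $O(N)$ to $\E\sum_kq_k\log q_k$. Hence
\begin{equation}\label{lower}
\sum_x\E[J_x\log J_x]\ge\E\sum_kq_k\Big(\log\frac1\eta-S(\psi_k)\Big)-CN .
\end{equation}
At $\eta=1/N$ we also have $q\log q\le q\log N+q^2/N$, and $\E q^2\le CN^2$ by
Lemma~\ref{count}. The right inequality in Eq.~\eqref{mix} then shows that
Eq.~\eqref{lower} is an equality up to $O(N)$.

Integration against $\varphi$ turns $q_k$ into
$\pi(P_\eta*\varphi)(\lambda_k)$. By Eqs.~\eqref{elem} and \eqref{elem2},
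$\int|P_\eta*\varphi-\varphi|\le C\eta$. For $1/N\le\eta\le1$ we have
$|\log(1/\eta)-S(\psi_k)|\le\log N$. Replacing $P_\eta*\varphi$ by $\varphi$
thus costs $O(N\eta\log N)$, which is $O(N)$ for $\eta\le1/\log N$. This proves
Eq.~\eqref{entropy} and the assertion of equality at $\eta=1/N$.

\end{document}
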